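\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Sendov's and Borcea's problems for finite Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $B$ be a Blaschke product of degree $n$ whose zeros $z_i$ lie in a fixed compact subset of the unit disk, and let $d$ be the hyperbolic distance. We prove that, for large $n$, every zero $a$ has a critical point $\zeta$ with $\sinh^2d(a,\zeta)\le\frac1n\sum_i\sinh^2d(z_i,0)$, and we find all cases of equality. This is the hyperbolic form of Borcea's quadratic variance inequality. We deduce the hyperbolic form of Sendov's conjecture for every radius in all large degrees, and for all radii below an absolute constant in every degree. For each remaining radius, finitely many degrees are left open.
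\end{abstract}
\maketitle

\section{Introduction}

Sendov conjectured in 1958 that if a polynomial has its zeros in a disk of radius $r$, then each zero is within distance $r$ of a critical point. Zeros on the boundary circle were treated in the late 1960s \cite{Rub68,MS69}, and large degrees by Tao \cite{Tao22}. Mazur \cite{Maz26} proved the conjecture in 2026; see also \cite{Tao26,An26}.

Several stronger statements followed. Borcea had proposed replacing $r$ by the standard deviation of the zeros \cite{KPPSS}. This was proved by Bouthat and Fallat \cite{BF26} and by Zhang \cite{Zha26a}. Zhang also proved Schmeisser's extension to the convex hull of the zeros \cite{Zha26b}.

In the hyperbolic plane the part of polynomials is played by the finite Blaschke products
\[
 B(z)=\lambda\prod_{i=1}^n\frac{z-z_i}{1-\bar z_iz},\qquad |\lambda|=1,\quad z_i\in\D .
\]
Such a product has $n-1$ critical points in the unit disk $\D$. Walsh \cite{Wal39} showed that they lie in the hyperbolic convex hull of the zeros, which is the counterpart of the Gauss--Lucas theorem. Smale's mean value problem has also been studied in this setting \cite{NZ16,JN26}. We take up the counterparts of Sendov's and Borcea's problems. We know of no earlier result on them, nor of a printed statement of either.

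Write
\[
 \rho(z,w)=\Bigl|\frac{z-w}{1-\bar wz}\Bigr|,\qquad d=\artanh\rho,\qquad
 \chi(z)=\frac{|z|^2}{1-|z|^2}=\sinh^2d(z,0).
\]
The role of $z^n-1$ is taken by
\begin{equation}\label{eq:model}
 B(z)=\lambda\,\frac{z^n-v}{1-\bar vz^n},\qquad |v|=r^n .
\end{equation}
Its zeros are all at $\rho$-distance $r$ from its only critical point, the origin.

\begin{theorem}\label{thm:var}
For each $R\in(0,1)$ there is an $n_0(R)$ with the following property. Let $B$ have degree $n\ge n_0(R)$ and zeros in $|z|\le R$, and define $r\in[0,R]$ by $\chi(r)=\frac1n\sum_i\chi(z_i)$. Unless $B$ has the form \eqref{eq:model}, every zero $a$ of $B$ has a critical point $\zeta$ with $\rho(a,\zeta)<r$.
\end{theorem}

\begin{theorem}\label{thm:sendov}
Let $B$ have degree $n\ge2$ and zeros in $|z|\le r$, where $0<r<1$. Suppose that $B$ is not of the form \eqref{eq:model}, and let $a$ be a zero. There is a critical point $\zeta$ with $\rho(a,\zeta)<r$ in each of the following cases:
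\begin{enumerate}
\item[(i)] $n\ge n_0(r)$;
\item[(ii)] $r\le r_1$, where $r_1>0$ is an absolute constant;
\item[(iii)] $|a|\ge r(1-c(r)n^{-9})$, where $c(r)>0$ depends only on $r$.
\end{enumerate}
\end{theorem}

By conformal invariance, the origin may be replaced by any other center in both theorems. The products \eqref{eq:model} show that the bounds are sharp. The Euclidean statements are limiting cases, since $r^{-n}B(rz)$ tends to a polynomial as the zeros shrink to the origin. In this way (ii) contains Sendov's conjecture, which is also an ingredient of its proof.

\subsection{The difficulty and the method}
We follow the scheme of Bouthat and Fallat \cite{BF26}, which builds on the integral identities of \cite{Maz26,Tao26}. A moment bound on the zeros is passed to the critical points. There it replaces pointwise information, and forces the derivative to decay along the segment from $a$ to the center. Integrating along that segment excludes all but a narrow range of configurations. In that range one compares with the configuration in which the critical points coincide.

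The scheme relies on a polynomial being the primitive of an explicit product over its critical points. For a Blaschke product, the derivative contains a further factor that depends on the unknown zeros. Neither the centroid identity nor Schoenberg's inequality is available in its Euclidean form. The extra factor is bounded, but a bounded error is too much in the narrow range.

Three estimates deal with this. Lemma~\ref{lem:transfer} is a hyperbolic Schoenberg inequality which gains a term $\log n$ from the disk free of critical points. Lemma~\ref{lem:point} turns it into decay along the segment. Lemma~\ref{lem:inverse} makes the comparison with coinciding critical points exact, by comparing conformal metrics instead of products.

\subsection{Plan and limits of the paper}
Section~\ref{sec:norm} contains the moment estimates and Section~\ref{sec:int} the integration estimates. Section~\ref{sec:circle} treats configurations whose zeros are nearly on a circle. The theorems are proved in Sections~\ref{sec:large} and~\ref{sec:small}. No machine computation is used, apart from what may underlie the polynomial theorem quoted in Section~\ref{sec:small}.

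We do not settle the hyperbolic Sendov problem for all pairs $(n,r)$. For each $r>r_1$, the degrees $3\le n<n_0(r)$ remain open outside case (iii). We have not computed the constants.

\section{Normalization and moment estimates}\label{sec:norm}

Fix $R\in(0,1)$. The letters $C$ and $c$ denote positive constants that depend only on $R$ and may change from line to line. Put $m=n-1\ge2$ and let $\zeta_1,\dots,\zeta_m$ be the critical points in $\D$. After a rotation, we assume throughout Sections~\ref{sec:norm}--\ref{sec:large} that
\begin{equation}\label{eq:counter}
 |z_i|\le R,\qquad z_1=a\ge0,\qquad 0<r\le R,\qquad \rho_j:=\rho(a,\zeta_j)\ge r\quad(1\le j\le m).
\end{equation}
In particular $a$ is a simple zero. Walsh's theorem gives $|\zeta_j|\le R$. With $\kappa=(1-R)/8$ we have $|a-\zeta_j|\ge8\kappa r$.

Let $\varphi_j(z)=(z-\zeta_j)/(1-\bar\zeta_jz)$. The reciprocal coordinates are
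\begin{equation}\label{eq:q}
 q_j=\frac{r(1-a^2)}{1-r^2}\,\frac{\varphi_j'(a)}{\varphi_j(a)},\qquad
 \mu=\frac1m\sum_jq_j,\qquad
 \beta=\sum_j\frac{\varphi_j'(a)}{\varphi_j(a)}=\frac{m(1-r^2)}{r(1-a^2)}\,\mu .
\end{equation}
Since $|q_j|=r(1-\rho_j^2)/(\rho_j(1-r^2))\le1$, we have $|\mu|\le1$ and $|\beta|\le Cn/r$.

\begin{lemma}\label{lem:factor}
We have $B'=ne^{H}\prod_j\varphi_j$, where $H$ is holomorphic and $|\re H|+|H'|\le C$ in $\D$. For $|z-a|\le2\kappa r$,
\begin{equation}\label{eq:local}
 \log\frac{B'(z)}{B'(a)}=\beta(z-a)+O\bigl(n|z-a|^2/r^2+|z-a|\bigr).
\end{equation}
Moreover, $\rho(a,z_i)\ge cr/n$ for $i\ge2$.
\end{lemma}
\begin{proof}
On the unit circle,
\begin{equation}\label{eq:f}
 f:=\frac{|B'|}n=\frac1n\sum_i\frac{1-|z_i|^2}{|z-z_i|^2}.
\end{equation}
Thus $B'/(n\prod\varphi_j)$ has no zeros or poles in $\overline\D$, and equals $e^H$ with $\re H=\log f$ on the circle. We have $c\le f\le C$, and the first three angular derivatives of $f$ are bounded by $C$. So the Fourier coefficients of $\log f$ are $O(k^{-3})$, which gives the bounds on $H$.

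Formula \eqref{eq:local} follows because $(\varphi_j'/\varphi_j)'=O(r^{-2})$ on the stated disk. It shows that $\re(B'(z)/B'(a))>0$ for $|z-a|\le cr/n$, so $B$ is injective there.
\end{proof}

For the rest of this section, and in Subsections~\ref{sub:product} and~\ref{sub:direct}, we also assume the variance condition
\begin{equation}\label{eq:var}
 \sum_ie(z_i)=n,\qquad\text{where } e(z):=\chi(z)/\chi(r).
\end{equation}
It implies $\sum_i|z_i|^2\le Cnr^2$.

\begin{lemma}\label{lem:zeros}
Let $\varepsilon=1-|B(0)|/r^n$. Then $\varepsilon\ge0$. If $\varepsilon\le c$, then $\bigl||z_i|/r-1\bigr|\le C\sqrt\varepsilon$ for every $i$.
\end{lemma}
\begin{proof}
We have $\log(|z|/r)=\phi(e(z))$, where $\phi(x)=\frac12\log\frac{x}{1-r^2+r^2x}$. This function is concave, $\phi(1)=0$, and $\phi''\le-c$ on $(0,2]$. Hence
\[
 \phi(x)\le\phi'(1)(x-1)-c\min\{1,(x-1)^2\}.
\]
Summing over the zeros gives $\log(1-\varepsilon)\le-c\sum_i\min\{1,(e(z_i)-1)^2\}$, and both claims follow.
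\end{proof}

We next pass \eqref{eq:var} to the critical points. Define
\[
 D=m-\sum_je(\zeta_j),\qquad u(z)=\log\Bigl|\frac{B(z)}{(z-a)B'(z)}\Bigr| .
\]
The function $u$ is subharmonic in $|z-a|<8\kappa r$, and $u(a)=0$.

\begin{lemma}\label{lem:transfer}
We have $D\ge-C$. If $a\le\alpha_0r$ and $|b-a|\le\kappa r$, then
\begin{equation}\label{eq:gain}
 D\ge c\,(u(b)+\log n)-C,
\end{equation}
where the constants in \eqref{eq:gain} may also depend on $\alpha_0$.
\end{lemma}
\begin{proof}
Let $g=\frac1n\sum z_i$, so that $|g|\le Cr$, and put $h=(z-g)B'/(nB)$. Let $I(x)$ be the mean of $\log|h|$ on the circle $|z|=x$. Jensen's formula gives
\[
 I(x)-I(1)=\log^+\frac{|g|}x+\sum_j\log^+\frac{|\zeta_j|}x-\sum_i\log^+\frac{|z_i|}x .
\]
Let $\nu$ be the radial measure on $|z|<(1+R)/2$ that gives mass $x\chi'(x)=2x^2/(1-x^2)^2$ to the disk $|z|<x$. Its density with respect to area lies between $c$ and $C$. For $|w|\le R$ we have $\int\log^+|w/z|\,d\nu(z)=\chi(w)$. Therefore
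\begin{equation}\label{eq:jensen}
 \chi(g)+\sum_j\chi(\zeta_j)-n\chi(r)=\int\log|h|\,d\nu-I(1)\,\|\nu\| .
\end{equation}
Here $I(1)$ is the mean of $\log f$, with $f$ as in \eqref{eq:f}. Since $f$ has mean one, $f\ge c$ and $|f-1|\le Cr$, we have $I(1)\ge-Cr^2$.

Write $h=1+X_1+X_2$, where
\[
 X_1=\frac1n\sum_i\frac{z_i-g}{z-z_i}=\frac1n\sum_i\frac{(z_i-g)^2}{(z-g)(z-z_i)},\qquad
 X_2=\frac{z-g}n\sum_i\frac{\bar z_i}{1-\bar z_iz}.
\]
The inequality $\log|1+w|\le\re w+2\min\{|w|^2,|w|^{3/2}\}$ shows that
\[
 \Xi:=\re(X_1+X_2)+8|X_1|^{3/2}+8|X_2|^2-\log|h|\ \ge0 .
\]
We estimate the first three terms.
\begin{itemize}
\item Since $\nu$ is radial, $|\int(z-w)^{-1}d\nu(z)|\le C|w|$. Hence $|\int X_1\,d\nu|\le Cr^2$.
\item The area integral of $|(z-g)(z-z_i)|^{-3/2}$ over the plane is a constant multiple of $|z_i-g|^{-1}$. By convexity, $\int|X_1|^{3/2}d\nu\le Cr^2$.
\item The function $X_2$ is holomorphic in $\D$, with $X_2(0)=-|g|^2$ and $|X_2|\le Cr$. Hence $\int(\re X_2+8|X_2|^2)\,d\nu\le Cr^2$.
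\end{itemize}
Dividing \eqref{eq:jensen} by $\chi(r)$ now gives
\[
 D\ge\frac1{\chi(r)}\int\Xi\,d\nu-C\ge-C .
\]

For \eqref{eq:gain}, keep only the part of the integral over the disk $\Delta=\{|z-b|<\kappa r\}$. The first formula for $X_1$ shows that the area mean of $|X_1|+|X_2|$ over $\Delta$ is at most $C$. Also
\[
 -\log|h|=u+\log n+\log|z-a|-\log|z-g| .
\]
The mean of $u$ over $\Delta$ is at least $u(b)$. The mean of $\log|z-a|$ is at least $\log r-C$, and $|z-g|\le Cr$ on $\Delta$. So the area mean of $\Xi$ over $\Delta$ is at least $u(b)+\log n-C$. Since $\Xi\ge0$ and $\Delta$ has area $\pi\kappa^2r^2$, this proves \eqref{eq:gain}.
\end{proof}

If $a=0$, then \eqref{eq:counter} gives $D\le0$. For large $n$ this contradicts \eqref{eq:gain} with $b=a$. We may thus assume $a>0$.

\section{Integration estimates}\label{sec:int}

\subsection{Decay along the segment}\label{sub:product}
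For $0\le t\le1$ put $z=a(1-t)$ and
\[
 Y_j(t)=\frac{\varphi_j(z)}{\varphi_j(a)},\qquad F(t)=\frac{B'(z)}{B'(a)}=e^{H(z)-H(a)}\prod_jY_j(t).
\]
Let $T=d(a,0)$ and $s=d(a,z)$, and set
\[
 \theta=\frac{\sinh2s}{\sinh2T},\qquad
 \vartheta=1-\theta-\frac{\sinh2(T-s)}{\sinh2T}=\frac{2\sinh s\,\sinh(T-s)}{\cosh T}.
\]
Then $ct\le\theta\le1$ and $\vartheta\ge ca^2t(1-t)$. The next bound is affine in $e(\zeta_j)$, so only the average of these numbers will matter.

\begin{lemma}\label{lem:point}
For every $j$,
\begin{equation}\label{eq:point}
 \log|Y_j(t)|\le\theta\,\frac{1-r^2}2\bigl(e(\zeta_j)-1\bigr)-\frac{\vartheta}{8\chi(\rho_j)} .
\end{equation}
If $|\zeta_j|\le a/3$, then also $\log|Y_j(t)|\le-ct$.
\end{lemma}
\begin{proof}
Let $K_w=\cosh2d(w,\zeta_j)=1+2\chi(\rho(w,\zeta_j))$ for $w\in\{0,z,a\}$, and let $K_*=1+2\chi(r)$. Thus $1<K_*\le K_a$. Along a geodesic, $K$ satisfies $K''=4K$. Hence
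\begin{equation}\label{eq:interp}
 K_a-K_z=\theta(K_a-K_0)+\vartheta K_a .
\end{equation}
Also $\log\rho=\Psi(K)$, where $\Psi(K)=\frac12\log\frac{K-1}{K+1}$ is concave and $\Psi'(K)=(K^2-1)^{-1}$.

Put $k(X)=(K_0-X)/(X^2-1)$ and $E=e^{2d(0,\zeta_j)}$, so that $K_0=(E+E^{-1})/2$. The derivative of $k$ has the sign of $(X-E)(X-E^{-1})$. So $k$ decreases on $(1,E]$, and $k\ge-1/(2E)$ on $(1,\infty)$. We claim that
\begin{equation}\label{eq:claim}
 \Psi(K_z)-\Psi(K_a)\le\theta\,k(K_*)-\frac{\vartheta K_a}{2(K_a^2-1)} .
\end{equation}
This implies \eqref{eq:point}, because $k(K_*)=\frac{1-r^2}2(e(\zeta_j)-1)$ and $K_a/(K_a+1)\ge\frac12$.

Concavity and \eqref{eq:interp} give
\begin{equation}\label{eq:tangent}
 \Psi(K_z)-\Psi(K_a)\le\theta\,k(K_a)-\frac{\vartheta K_a}{K_a^2-1}.
\end{equation}
If $K_a\le E$, then $k(K_a)\le k(K_*)$ and \eqref{eq:claim} follows.

Suppose that $K_a>E$. Then $K_a-K_0\ge(K_a^2-1)/(2K_a)$, and $K_z\le K_a$. Since $X^2/(X^2-1)$ decreases,
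\[
 \Psi(K_a)-\Psi(K_z)\ge\frac{K_a^2}{K_a^2-1}\int_{K_z}^{K_a}\frac{dX}{X^2}
 \ge\frac1{K_z}\Bigl(\frac\theta2+\frac{\vartheta K_a^2}{K_a^2-1}\Bigr)
 \ge\frac{\theta+\vartheta}{2K_z}+\frac{\vartheta K_a}{2(K_a^2-1)} .
\]
The addition formula for $\sinh2T$ gives $\theta+\vartheta\ge\theta\cosh2(T-s)$. The triangle inequality gives $K_z\le E\cosh2(T-s)$. So the first term on the right is at least $\theta/(2E)\ge-\theta k(K_*)$, which proves \eqref{eq:claim}.

Finally, if $|\zeta_j|\le a/3$, then $(K_0-1)/(K_a-1)=|\zeta_j|^2(1-a^2)/|a-\zeta_j|^2\le\frac14$. Hence $k(K_a)\le-c$, and \eqref{eq:tangent} gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $n$ be large and put $M=m\min\{1,a^2/r^2\}$. There is a number $L\ge c\log n$ such that, for all $j$ and $t$,
\begin{equation}\label{eq:decay}
 |F(t)|+\prod_{l\ne j}|Y_l(t)|\le C\exp\bigl(-ct(L+M(1-t))\bigr).
\end{equation}
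If $a\le2r$, one may take $L=D$.
\end{lemma}
\begin{proof}
Put $\alpha=a/r$. Since $D\ge-C$, we have $\sum|\zeta_j|^2\le Cmr^2$. So at most $Cm/\alpha^2$ indices satisfy $|\zeta_j|>a/3$. For these we use $|Y_j|\le1+C\alpha t$, and for the others $|Y_j|\le e^{-ct}$. Consequently there is an $\alpha_0\ge2$, depending only on $R$, such that for $\alpha>\alpha_0$ the product of the $|Y_l|$, with or without one factor omitted, is at most $e^{-cmt}$. In this case take $L=m$.

If $\alpha\le\alpha_0$, then \eqref{eq:gain} with $b=a$ gives $D\ge c\log n$. In particular, at least half of the indices have $e(\zeta_j)\le2$. For them $\chi(\rho_j)\le Cr^2$. Now sum \eqref{eq:point} over all indices, or over all but one. The first terms contribute at most $C-ctD$, and the second at most $-cMt(1-t)$. In both cases the factor $e^{H(z)-H(a)}$ is bounded.
\end{proof}

\subsection{The integrated identity}\label{sub:direct}
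The following is the analogue of the direct estimate of \cite[Section~3]{BF26}.

\begin{lemma}\label{lem:direct}
For large $n$ and $0<t_0\le1$,
\[
 \Bigl|1-F(t_0)-a\beta\int_0^{t_0}F(t)\,dt\Bigr|\le\frac CL .
\]
\end{lemma}
\begin{proof}
Let $x_j=a\varphi_j'(a)/\varphi_j(a)$, so that $\sum x_j=a\beta$. Then
\[
 F'+a\beta F=-aH'(z)F+e^{H(z)-H(a)}\sum_j(Y_j'+x_jY_j)\prod_{l\ne j}Y_l ,
\]
and
\[
 |Y_j'+x_jY_j|=\frac a{\rho_j^2}\,\bigl|\varphi_j'(a)\varphi_j(z)-\varphi_j'(z)\varphi_j(a)\bigr|\le\frac{Ca^2t}{\rho_j^2}.
\]
We have $\sum_ja^2/\rho_j^2\le CM$. This is clear if $a\le r$. Otherwise it follows from $a\le|\zeta_j|+2\rho_j$ and $\sum|\zeta_j|^2\le Cmr^2$. By \eqref{eq:decay},
\[
 \int_0^1|F'+a\beta F|\,dt\le C\int_0^1(1+Mt)\,e^{-ct(L+M(1-t))}\,dt .
\]
The interval $[0,\frac12]$ contributes at most $C/L+CM/(L+M)^2$. The interval $[\frac12,1]$ contributes at most $Ce^{-cL}$. Both are $O(1/L)$, and $F(0)=1$.
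\end{proof}

\subsection{Comparison with a single critical point}
This subsection and Section~\ref{sec:circle} use only \eqref{eq:counter}. Let
\[
 \Lambda(x)=\frac{nx^m(1-x^2)}{1-x^{2n}}=n\Bigl(\sum_{k=0}^mx^{2k-m}\Bigr)^{-1},
\]
an increasing function on $[0,1)$. The next lemma is an instance of the comparison principle of Ahlfors and Heins \cite{Ahl38,Hei62}. Related geometric-mean inequalities for the Poincar\'e metric are due to Solynin \cite{Sol99}.

\begin{lemma}\label{lem:metric}
For $z\in\D$,
\[
 \frac{(1-|z|^2)|B'(z)|}{1-|B(z)|^2}\ge\prod_j\Lambda\bigl(\rho(z,\zeta_j)\bigr)^{1/m}.
\]
In particular, $(1-a^2)|B'(a)|\ge nr^m(1-r^2)$.
\end{lemma}
\begin{proof}
Let $\lambda_B=|B'|/(1-|B|^2)$. Let $\lambda_j$ be the same expression for $\varphi_j^n$, so that $(1-|z|^2)\lambda_j=\Lambda(\rho(z,\zeta_j))$, and put $\lambda_0=\prod\lambda_j^{1/m}$.

The zeros of $\lambda_0$ and $\lambda_B$ cancel, so $w=\log(\lambda_0/\lambda_B)$ is smooth in $\D$. It tends to zero at the unit circle, because $(1-|z|^2)\lambda_B\to1$ there for every finite Blaschke product. By AM--GM,
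\[
 \Delta w=\frac4m\sum_j\lambda_j^2-4\lambda_B^2\ge4(\lambda_0^2-\lambda_B^2).
\]
So $w$ is subharmonic where it is positive, and hence $w\le0$.
\end{proof}

We combine this with the classical device of continuing an inverse branch until it meets a critical point, as in \cite{Sma81}.

\begin{lemma}\label{lem:inverse}
The branch $\psi$ of $B^{-1}$ with $\psi(0)=a$ is holomorphic in $|v|<r^n$. Moreover, some critical point $\zeta_*$ satisfies $|B(\zeta_*)|\ge r^n$.
\end{lemma}
\begin{proof}
Since $B$ is proper, the lift from $a$ of any radius of $\D$ continues until it meets a critical point. Some lift does meet one, for otherwise $B$ would have degree one.

Let $\gamma$ be such a lift, ending at $\zeta_*$ and parametrized by hyperbolic arclength $s$. Put $\ell=\artanh r$. The length of $\gamma$ is at least $\ell$, and $d(\gamma(s),\zeta_j)\ge\ell-s$ for all $j$. As $B\circ\gamma$ is a radial segment, Lemma~\ref{lem:metric} gives
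\[
 \artanh|B(\zeta_*)|\ge\int_0^\ell\Lambda(\tanh(\ell-s))\,ds=\int_0^r\frac{nx^m}{1-x^{2n}}\,dx=\artanh r^n .
\]
Thus no lift meets a critical point over $|v|<r^n$, and both assertions follow.
\end{proof}

\section{Zeros close to a circle}\label{sec:circle}

The next lemma rests on a hyperbolic version of the reciprocal-sum identity of Meir and Sharma \cite{MS69}.

\begin{lemma}\label{lem:circle}
Suppose that $|z_i|\le r(1+\eta)$ for all $i$ and that $a\ge r(1-\eta)$, where $0\le\eta\le cn^{-3}$. Then
\[
 |\zeta_j|\le r(Cn^3\eta)^{1/2}\quad(1\le j\le m),\qquad |B(0)|\ge r^n\bigl(1-(Cn^3\eta)^{n/2}\bigr).
\]
If $\eta=0$, then $B$ has the form \eqref{eq:model}.
\end{lemma}
\begin{proof}
Let $\iota(z)=(a-z)/(1-az)$, which is an involution, and put $w_i=\iota(z_i)$ and $\omega_j=\iota(\zeta_j)$. Up to a constant factor, $B\circ\iota=P/P^*$, where $P=w\prod_{i\ge2}(w-w_i)$ and $P^*=\prod_{i\ge2}(1-\bar w_iw)$. By symmetry in the unit circle, the Wronskian $W=P'P^*-P(P^*)'$ is a constant multiple of $\prod_j(w-\omega_j)(1-\bar\omega_jw)$. Since $W'(0)/W(0)=P''(0)/P'(0)$,
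\begin{equation}\label{eq:MS}
 \sum_j\Bigl(\frac1{\omega_j}+\bar\omega_j\Bigr)=2\sum_{i\ge2}\frac1{w_i}.
\end{equation}

Let $r'=\max|z_i|$. The inequality $|\iota(w_i)|\le r'$ reads
\[
 2a(1-r'^2)\re\frac1{w_i}\ge1-a^2r'^2-\frac{r'^2-a^2}{|w_i|^2}.
\]
Use $a\le r'$, $r'^2-a^2\le C\eta r^2$ and $|w_i|\ge cr/n$. We obtain $2\re(1/w_i)\ge r+r^{-1}-Cn^2\eta/r$.

Write $\omega_j=\rho_je^{i\phi_j}$. The real part of the $j$th term on the left of \eqref{eq:MS} is $(\rho_j+\rho_j^{-1})\cos\phi_j$. It falls short of $r+r^{-1}$ by
\[
 \frac{(\rho_j-r)(1-r\rho_j)}{r\rho_j}+(\rho_j+\rho_j^{-1})(1-\cos\phi_j)\ \ge0 .
\]
By \eqref{eq:MS}, these shortfalls add up to at most $Cn^3\eta/r$. It follows first that $1-r/\rho_j\le Cn^3\eta$, and then that $1-\cos\phi_j\le Cn^3\eta$. Hence $|\omega_j-a|\le Cr(n^3\eta)^{1/2}$, which gives the bound on $\zeta_j=\iota(\omega_j)$.

Let $\delta=\max|\zeta_j|$. On $|z|\le\delta$, Lemma~\ref{lem:factor} gives $|B'|\le Cn(C\delta)^m$. So $|B(\zeta_*)-B(0)|\le(C\delta)^n$, and Lemma~\ref{lem:inverse} gives the bound on $|B(0)|$.

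If $\eta=0$, every $\zeta_j$ is zero. Then $(B-B(0))/(1-\overline{B(0)}B)$ is a unimodular multiple of $z^n$. Since $a=r$, this is \eqref{eq:model}.
\end{proof}

\section{The proof for large degrees}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
If $r=0$, then $B=\lambda z^n$. Otherwise we assume \eqref{eq:counter} and \eqref{eq:var}, with $n$ large, and show that $B$ has the form \eqref{eq:model}. The argument makes $\varepsilon=1-|B(0)|/r^n$ successively smaller.

\smallskip\noindent\emph{Step 1: $\varepsilon\le C/\log n$.}
We have $B(0)=-aB'(a)\int_0^1F\,dt$ and $|F(1)|\le Ce^{-cL}$. By Lemma~\ref{lem:direct}, $\beta\ne0$. That lemma, Lemma~\ref{lem:metric} and \eqref{eq:q} give
\[
 r^n(1-\varepsilon)=|B(0)|\ge\Bigl(1-\frac CL\Bigr)\frac{|B'(a)|}{|\beta|}\ge\Bigl(1-\frac CL\Bigr)\frac{r^n}{|\mu|}.
\]
Thus $\varepsilon\le C/\log n$ and $|\mu|\ge\frac12$. Together with Lemma~\ref{lem:zeros}, this yields
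\begin{equation}\label{eq:narrow}
 r/2\le|z_i|\le2r,\qquad cn/r\le|\beta|\le Cn/r,\qquad |B'(a)|\le Cnr^m .
\end{equation}

\smallskip\noindent\emph{Step 2: exponential decay.}
Now $M\ge m/4$. Take $t_0=\kappa/2$ and $b=a(1-t_0)$. By \eqref{eq:decay}, $|F(t_0)|\le Ce^{-cn}$. Lemma~\ref{lem:direct} then gives $|\int_0^{t_0}F\,dt|\ge c/n$. Hence
\[
 u(b)=\log\frac{|\int_0^{t_0}F\,dt|}{t_0|F(t_0)|}\ge cn .
\]
By \eqref{eq:gain}, $D\ge cn$. So \eqref{eq:decay} improves to
\begin{equation}\label{eq:exp}
 |F(t)|\le Ce^{-cnt}\qquad(0\le t\le1).
\end{equation}

\smallskip\noindent\emph{Step 3: $\varepsilon\le Cne^{-c\log^2n}$.}
Put
\[
 \tau=(\log n)^2/n,\qquad b_1=a-r\tau\bar\beta/|\beta|,\qquad b_2=a(1-\tau).
\]
On $|z-a|\le2r\tau$ the error term in \eqref{eq:local} is $o(1)$. On the segment $[a,b_1]$ the main term is real, so the argument of $B'$ varies there by $o(1)$. Since $B(a)=0$, it follows that $|B|$ increases along $[a,b_1]$.

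The affine function $\re\beta(z-a)$ is at most $-c\log^2n$ at $b_1$ by \eqref{eq:narrow}, and at $b_2$ by \eqref{eq:exp} and \eqref{eq:local}. The same bound therefore holds on $[b_1,b_2]$. Using \eqref{eq:exp} again on $[b_2,0]$, we get $|B'|\le Cnr^me^{-c\log^2n}$ on the whole path $[b_1,b_2]\cup[b_2,0]$. This path has length at most $Cr$. So, for some $\delta=Cne^{-c\log^2n}$,
\[
 |B'(b_1)|\le\delta r^m,\qquad |B(b_1)|\le r^n(1-\varepsilon+\delta).
\]

Suppose that $\varepsilon>2\delta$. Then $B$ maps $[a,b_1]$ into the disk $|v|\le r^n(1-\varepsilon/2)$. By Lemma~\ref{lem:inverse} and uniqueness of lifts, $\psi(B(z))=z$ on this segment, and so $\psi'(B(b_1))=1/B'(b_1)$.

If $|B(z)|<r^n$, then $\rho(z,z_i)<r$ for some $i$. Hence $|\psi|\le3r$, by \eqref{eq:narrow}. Cauchy's estimate on the disk of radius $r^n\varepsilon/2$ about $B(b_1)$ now gives $|B'(b_1)|\ge\varepsilon r^m/6$. In either case, $\varepsilon\le6\delta$.

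\smallskip\noindent\emph{Step 4: $\varepsilon=0$.}
By Step 3 and Lemma~\ref{lem:zeros}, Lemma~\ref{lem:circle} applies with $\eta=C\sqrt\varepsilon$. For large $n$ it gives
\[
 \varepsilon\le(Cn^3\sqrt\varepsilon)^{n/2}\le(Cn^3)^3\varepsilon^{3/2}.
\]
So either $\varepsilon=0$ or $\varepsilon\ge cn^{-18}$, and Step 3 excludes the latter. Thus $\eta=0$, and $B$ has the form \eqref{eq:model}.
\end{proof}

\section{Small radii in every degree}\label{sec:small}

We use the strict form of Sendov's conjecture (\cite{Maz26}; see \cite[Proposition~6.1]{An26}): \emph{if a polynomial of degree at least two has its zeros in $\overline\D$, and $a$ is a zero with $|a|<1$, then some critical point $\zeta$ satisfies $|a-\zeta|<1$.}

\begin{proof}[Proof of Theorem~\ref{thm:sendov}]
If $n=2$, the critical point is the hyperbolic midpoint of the two zeros, and the assertion follows from the triangle inequality. Let $n\ge3$. Suppose that $\rho(a,\zeta_j)\ge r$ for all $j$, and rotate so that $a\ge0$. We show in each case that $B$ has the form \eqref{eq:model}. Fix any $R\in[r,1)$.

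(i) The radius $\tilde r$ defined by $\chi(\tilde r)=\frac1n\sum\chi(z_i)$ is at most $r$. If $n\ge n_0(R)$, Theorem~\ref{thm:var} shows that $B$ has the form \eqref{eq:model} with $\tilde r$ in place of $r$. Then $\tilde r=\rho(a,0)\ge r$, so $\tilde r=r$. Taking $R=r$ proves (i).

(iii) Put $\eta=1-a/r$, and suppose that $\eta\le cn^{-9}$. Since $|B(0)|\le r^n(1-\eta)$, Lemma~\ref{lem:circle} gives
\[
 \eta\le(Cn^3\eta)^{n/2}\le(Cn^3\eta)^{3/2}.
\]
If $c$ is small in terms of $R$, this forces $\eta=0$, and $B$ has the form \eqref{eq:model}.

(ii) Take $R=\frac12$. The argument for (i) covers all $r\le\frac12$ and $n\ge n_0(\frac12)$. It remains to find an admissible $r_1$ for each of the finitely many smaller degrees.

If there were none in degree $n$, we would have counterexamples $B_k$, with radii $r_k\to0$ and distinguished zeros $a_k$. After passing to a subsequence, $r_k^{-n}B_k(r_kz)$ converges locally uniformly to a polynomial $p$ of degree $n$ with zeros in $\overline\D$, and $a_k/r_k$ converges to a zero $\hat a$ of $p$.

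The $n-1$ rescaled critical points lie in $\overline\D$ and converge to those of $p$. Hence no critical point of $p$ is at distance less than one from $\hat a$. By the theorem quoted above, $|\hat a|=1$. So $1-a_k/r_k\to0$. For large $k$, the argument for (iii) with $R=\frac12$ shows that $B_k$ has the form \eqref{eq:model}, a contradiction.
\end{proof}

\end{document}
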